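# The global Weierstrass representation from a 2×2 identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taimanov proved that every closed oriented $C^3$ surface of genus $g\ge1$ immersed in $\mathbb R^3$ is given by the generalized Weierstrass formulas, in terms of an automorphic solution of a Dirac equation with real potential. We give a short proof in which the solution is produced by an explicit finite recursion. Given the conformal parameter, which is needed to state the theorem, the proof uses only $2\times2$ matrices and calculus. It needs no Morse theory, covering space theory, bundles or spin groups.

## 1. The theorem

Write $f_z=\partial f=\frac12(f_x-if_y)$ and $f_{\bar z}=\bar\partial f=\frac12(f_x+if_y)$. A map $X=(X^1,X^2,X^3)$ from a domain in $\mathbb C$ to $\mathbb R^3$ is a *conformal immersion* if

$$X_z\neq0,\qquad (X^1_z)^2+(X^2_z)^2+(X^3_z)^2=0. \tag{1}$$

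**Theorem.** *Let $\Omega\subset\mathbb C$ be a convex domain and let $X:\Omega\to\mathbb R^3$ be a $C^2$ conformal immersion. There are $C^1$ functions $\psi_1,\psi_2:\Omega\to\mathbb C$ without common zeros, and a continuous function $U:\Omega\to\mathbb R$, such that*

$$X^1_z=\tfrac i2(\bar\psi_2^2+\psi_1^2),\qquad X^2_z=\tfrac12(\bar\psi_2^2-\psi_1^2),\qquad X^3_z=\psi_1\bar\psi_2, \tag{W}$$

$$\bar\partial\psi_1=U\psi_2,\qquad \partial\psi_2=-U\psi_1. \tag{D}$$

*Moreover, suppose that $\gamma(z)=\frac{az+b}{cz+d}$, with $ad-bc=1$, maps $\Omega$ to itself and satisfies $X\circ\gamma=X$. Put $j(z)=cz+d$. Then there is a constant $\varepsilon=\pm1$ such that*

$$\psi_1\circ\gamma=\varepsilon j\,\psi_1,\qquad \psi_2\circ\gamma=\varepsilon\bar j\,\psi_2,\qquad U\circ\gamma=|j|^2U. \tag{A}$$

This contains the main theorem of [T2].

**Corollary** ([T2, Theorem 2]). *Every $C^3$-regular closed oriented surface $\Sigma$ of genus $g\geq1$ immersed in $\mathbb R^3$ possesses a global Weierstrass representation.*

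The definition of such a representation [T2, Definitions 2 and 3] presupposes two classical facts. They are the only results we quote.

* *Isothermal coordinates* [V, Ch. II]. A metric of class $C^{1,\alpha}$ on a surface, $0<\alpha<1$, has local conformal coordinates of class $C^{2,\alpha}$.
* *Uniformization* [FK, Ch. IV]. A closed Riemann surface of genus $g\ge1$ is a quotient $\Omega/\Lambda$. For $g=1$, $\Omega=\mathbb C$ and $\Lambda$ is a lattice of translations. For $g\ge2$, $\Omega$ is the upper half-plane and $\Lambda\subset PSL(2,\mathbb R)$.

So $\Sigma$ is parametrized by a $\Lambda$-invariant $C^2$ conformal immersion $X$ of a convex domain $\Omega$. The definition has three requirements, and they are the three conclusions of the Theorem.

1. The Weierstrass formulas [T2, (3)] say that $X(z)=\int_{z_0}^z(X_z\,dz+\overline{X_z}\,d\bar z)$ with $X_z$ as in (W). They hold once the origin of $\mathbb R^3$ is placed at $X(z_0)$.
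2. The Dirac equation with real potential [T2, (1)–(2)] is (D).
3. The transformation rules [T2, (10)–(11)] are (A). For a translation take $j=1$, which gives $\psi\circ\gamma=\pm\psi$ and $U\circ\gamma=U$. For $\gamma\in PSL(2,\mathbb R)$ we have $\bar j=c\bar z+d$. The two matrices representing $\gamma$ have opposite $j$, so exactly one of them has $\varepsilon=1$. For that matrix (A) is [T2, (11)]. (No nonzero $\psi$ can satisfy that rule for both matrices.)

The same deduction applies to surfaces of class $C^{2,\alpha}$, and to every choice of orthogonal axes in $\mathbb R^3$.

## 2. Earlier proofs and what is new

The local formulas go back to Eisenhart, and the form (W), (D) is due to Konopelchenko [K]. Taimanov proved the global theorem for real-analytic surfaces in [T1] and for $C^3$ surfaces in [T2].

The difficulty is that (W) prescribes the *squares* of $\psi_1$ and $\psi_2$, and these squares have zeros. For example, $\psi_1\bar\psi_2=X^3_z$ vanishes at the highest point of a closed surface. One must show that the square roots can nevertheless be chosen globally and differentiably. I know of four methods.

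* **Morse theory.** Taimanov [T2] rotates the surface so that $X^3$ is a Morse function. He then excludes ramification by a third-order computation at each critical point. The Dirac equation comes from the derivation formulas of surface theory.
* **The null cone.** Following Sullivan, Kusner and Schmitt [KS, Theorems 3 and 4] pull back the double covering of the punctured null cone in $\mathbb C^3$ by $\mathbb C^2\setminus\{0\}$. Solonenko [S] gives a detailed account. Taimanov's survey [T3, §2.1] uses the same parametrization for the local statement.
* **Quaternions.** Bobenko [B] and Kamberov, Pedit and Pinkall [KPP, §2] describe the moving frame by a quaternion-valued function. Its global existence rests on the covering $SU(2)\to SO(3)$.
* **Spin geometry.** Friedrich [F] restricts a parallel spinor of $\mathbb R^3$ to the surface and applies the spinorial Gauss formula.

The second and third methods are the simplest. To obtain functions on $\Omega$ by either of them, one must

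(a) show that a quadratic map is onto its target, with fibres $\{\pm v\}$;

(b) show that this map is a covering with differentiable local inverses;

(c) apply the lifting theorem for simply connected spaces, which rests on path lifting and homotopy lifting.

**What is new** is the replacement of (a)–(c) by the single recursion (3) below. Existence and differentiability are both read off from it. The argument does not use the topology or smooth structure of the cone or of $SO(3)$, and it makes no case distinction at the zeros of $\psi_1$ or $\psi_2$. It also gives closed formulas for the spinor and for the spin structure of a torus (§4).

A proof that quotes (a)–(c) has similar printed length, but it leaves the global step inside the quoted results. The proof below includes that step. The novelty claimed is in the proof only: the covering method also yields the $C^2$ statement.

The ingredients have precedents. Recovering a spinor at one point by applying its rank-one matrix to a test vector is familiar from the inversion theorems of Takahashi [Ta] and Crawford [C]. Cutting rays into $n$ equal parts is the textbook way to construct a logarithm on a convex set. That construction divides consecutive values, which is impossible for singular matrices. Instead we use the conjugate of each root as the test vector for the next. Step 2 writes out the known observation that (D) expresses the reality of $X_{z\bar z}$ [KS, T3].

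## 3. The proof

Vectors are columns, and a bar denotes entrywise conjugation. Call $v\in\mathbb C^2$ a *root* of a matrix $M$ if $vv^T=M$.

**Lemma.** *Let $M$ be a $C^1$ function on a convex domain $\Omega$ whose values are complex symmetric $2\times2$ matrices of rank one. Then $M$ has a $C^1$ root $v$ on $\Omega$. On any connected subset of $\Omega$, two continuous roots differ by a constant sign.*

*Proof.* At each point, any two roots span the column space of $M$. So they differ by a factor $\lambda$, and $\lambda^2=1$. For continuous roots $\lambda$ is continuous. This proves the second claim.

For existence, rank one gives $M_{pr}M_{sq}=M_{pq}M_{sr}$ for all indices. Multiply by $w_rw_s$, sum over $r,s$, and use symmetry:

$$(Mw)(Mw)^T=(w^TMw)\,M\qquad(w\in\mathbb C^2). \tag{2}$$

So $Mw/\sqrt{w^TMw}$ is a root of $M$ whenever $w^TMw\ne0$. Fix $z_0\in\Omega$. The quadratic form of a nonzero symmetric matrix is nonzero, so $M(z_0)$ has a root $u_0$.

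Let $B\ni z_0$ be a convex open set with compact closure $K\subset\Omega$. For $z\in B$ put

$$M_k(z)=M\big(z_0+\tfrac kn(z-z_0)\big)\quad(0\le k\le n),\qquad h_k=\operatorname{tr}\big(M_k\overline{M_{k-1}}\big)\quad(1\le k\le n).$$

The function $\operatorname{tr}\big(M(z)\overline{M(z')}\big)$ is continuous on the compact set $K\times K$, and it equals $\sum|M_{pq}|^2>0$ on the diagonal. We may therefore fix $n$ so large that $\operatorname{Re}h_k>0$ on $B$ for all $k$. Using the principal square root, define $C^1$ functions on $B$ by

$$\boxed{\;u_k=\frac{M_k\,\overline{u_{k-1}}}{\sqrt{h_k}}\;}\qquad(k=1,\dots,n). \tag{3}$$

The constant $u_0$ is a root of $M_0$. If $u_{k-1}$ is a root of $M_{k-1}$, then $w=\overline{u_{k-1}}$ satisfies $w^TM_kw=\operatorname{tr}(M_kww^T)=h_k$, so $u_k$ is a root of $M_k$ by (2). Hence $u_n$ is a $C^1$ root of $M_n=M$ on $B$.

At $z_0$ we have $h_k=|u_0|^4$, so (3) gives $u_n(z_0)=u_0$. By the second claim, the roots obtained for two sets $B$ agree on their intersection, which is convex and contains $z_0$. These sets cover $\Omega$. ∎

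**Proof of the Theorem.**

*Step 1: the formulas* (W). Put $\Phi=X^2+iX^1$ and

$$M=\partial\begin{pmatrix}-\Phi&X^3\\X^3&\bar\Phi\end{pmatrix}.$$

By (1), $M\ne0$ and $\det M=-\sum_m(X^m_z)^2=0$. The Lemma gives a $C^1$ root $v$, which is nowhere zero. Write $v=(\psi_1,\bar\psi_2)^T$. The equation $vv^T=M$ says that

$$\psi_1^2=-\Phi_z,\qquad \psi_2^2=\Phi_{\bar z},\qquad \psi_1\bar\psi_2=X^3_z. \tag{4}$$

In other words, $X^2_z+iX^1_z=-\psi_1^2$, $\;X^2_z-iX^1_z=\bar\psi_2^2$ and $X^3_z=\psi_1\bar\psi_2$. This is (W).

*Step 2: the equation* (D). Since $\Phi_{z\bar z}=\Phi_{\bar zz}$, the first two equations in (4) give

$$\psi_1\,\bar\partial\psi_1+\psi_2\,\partial\psi_2=0.$$

As $(\psi_1,\psi_2)\neq0$, it follows that $(\bar\partial\psi_1,\partial\psi_2)=U\,(\psi_2,-\psi_1)$ for a unique continuous complex function $U$. This is (D). The third equation in (4) now gives

$$X^3_{z\bar z}=U|\psi_2|^2-\bar U|\psi_1|^2.$$

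Taking imaginary parts, we get $0=(|\psi_1|^2+|\psi_2|^2)\operatorname{Im}U$. So $U$ is real.

*Step 3: the rules* (A). We have $\gamma'=j^{-2}$, so differentiating $X\circ\gamma=X$ gives $M\circ\gamma=j^2M$. Thus $(v\circ\gamma)/j$ is another continuous root of $M$. By the Lemma,

$$v\circ\gamma=\varepsilon j\,v \tag{5}$$

for a constant sign $\varepsilon$. This gives the rules for $\psi_1$ and $\psi_2$.

Put $v^*=(\psi_2,-\bar\psi_1)^T$. Then (D) reads $\bar\partial v=Uv^*$, and $v^*\circ\gamma=\varepsilon\bar j\,v^*$. Applying $\bar\partial$ to (5) gives

$$\bar j^{\,-2}\,(U\circ\gamma)\,\varepsilon\bar j\,v^*=\varepsilon j\,U\,v^*.$$

Since $v^*\ne0$, we conclude that $U\circ\gamma=|j|^2U$. ∎

The Theorem and the Corollary are now proved.

## 4. Complements

Nothing in this section is needed for the proof above.

**The signs are consistent.** For $A\in SL(2,\mathbb C)$ write $j_A(z)=cz+d$. Then $j_{AA'}(z)=j_A(A'z)\,j_{A'}(z)$. So if $A$ and $A'$ satisfy (5) with $\varepsilon=1$, then so does $AA'$. For $g\ge2$, the matrices selected in §1 therefore form a lift of the group $\Lambda$ to $SL(2,\mathbb R)$. For $g=1$, (5) with $j=1$ shows that $\varepsilon:\Lambda\to\{\pm1\}$ is a homomorphism. These data are the spin structure of the immersion.

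**Closed formulas.** Take $n$ even and put $s_k=\sqrt{h_k}$. Unwinding (3) gives, on $B$,

$$\begin{pmatrix}\psi_1\\ \bar\psi_2\end{pmatrix}=P\,u_0,\qquad P=\frac{M_n\overline{M_{n-1}}\cdots M_2\overline{M_1}}{s_n\overline{s_{n-1}}\cdots s_2\overline{s_1}}.$$

This is an exact formula that involves only finitely many values of $X_z$.

For a torus with period $\tau$, choose $B$ to contain $z_0+\tau$. The matrix $P(z_0+\tau)$ has rank one and sends $u_0$ to $\varepsilon(\tau)u_0$. Hence

$$\varepsilon(\tau)=\operatorname{tr}P(z_0+\tau).$$

**The metric and the mean curvature.** Put $\rho=|\psi_1|^2+|\psi_2|^2$. By (W), $2|X_z|^2=\rho^2$, so the induced metric is $\rho^2|dz|^2$. The vector

$$N=\rho^{-1}\big(-2\operatorname{Im}(\psi_1\psi_2),\;-2\operatorname{Re}(\psi_1\psi_2),\;|\psi_2|^2-|\psi_1|^2\big)$$

has length one, and (W) gives $N\cdot X_z=0$. So $N$ is a unit normal. By (4) and (D),

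$$\Phi_{z\bar z}=-2U\psi_1\psi_2,\qquad X^3_{z\bar z}=U(|\psi_2|^2-|\psi_1|^2),$$

that is, $X_{z\bar z}=U\rho N$. The mean curvature with respect to $N$ is therefore $H=2\rho^{-2}X_{z\bar z}\cdot N=2U/\rho$, in agreement with [T2, (4)].

**Spheres.** The case of genus zero, deferred in a footnote of [T2], follows in the same way. Let $X$ be a $C^2$ conformal immersion of $\mathbb C\cup\{\infty\}$. Apply Steps 1 and 2 on $\mathbb C$ to $X(z)$ and to $\tilde X(z)=X(-1/z)$, obtaining $(v,U)$ and $(\tilde v,\tilde U)$. Now repeat Step 3 for the identity $\tilde X(-1/z)=X(z)$ on the connected set $\mathbb C\setminus\{0\}$, with $j=z$. After changing the sign of $\tilde v$ if necessary, we get

$$\tilde v(-1/z)=z\,v(z),\qquad \tilde U(-1/z)=|z|^2U(z).$$

These are the gluing rules for spheres in [T3, §2.2].

## References

[B] A. I. Bobenko, *Surfaces in terms of 2 by 2 matrices. Old and new integrable cases*, in: Harmonic Maps and Integrable Systems, Vieweg, 1994.

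[C] J. P. Crawford, *On the algebra of Dirac bispinor densities: factorization and inversion theorems*, J. Math. Phys. 26 (1985), 1439–1441.

[FK] H. M. Farkas and I. Kra, *Riemann Surfaces*, 2nd ed., Springer, 1992.

[F] Th. Friedrich, *On the spinor representation of surfaces in Euclidean 3-space*, J. Geom. Phys. 28 (1998), 143–157; arXiv:dg-ga/9712021.

[KPP] G. Kamberov, F. Pedit and U. Pinkall, *Bonnet pairs and isothermic surfaces*, Duke Math. J. 92 (1998), 637–644; arXiv:dg-ga/9610006.

[K] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996), 9–51.

[KS] R. Kusner and N. Schmitt, *The spinor representation of surfaces in space*, arXiv:dg-ga/9610005.

[S] I. Solonenko, *The spinor and Weierstrass representations of surfaces in space*, arXiv:2210.15558.

[T1] I. A. Taimanov, *Modified Novikov–Veselov equation and differential geometry of surfaces*, Amer. Math. Soc. Transl. (2) 179 (1997), 133–151.

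[T2] I. A. Taimanov, *The Weierstrass representation of closed surfaces in $\mathbb R^3$*, Funct. Anal. Appl. 32 (1998), 258–267; arXiv:dg-ga/9710020. Numbering refers to the arXiv version.

[T3] I. A. Taimanov, *Two-dimensional Dirac operator and surface theory*, Russian Math. Surveys 61 (2006), 79–159; arXiv:math/0512543.

[Ta] Y. Takahashi, *Reconstruction of a spinor via Fierz identities*, Phys. Rev. D 26 (1982), 2169.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon Press, 1962.
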